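\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PM}{\mathcal{PM}^+}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\Ho}{\mathrm{H}_1}
\DeclareMathOperator{\Push}{Push}
\DeclareMathOperator{\Hom}{Hom}
\numberwithin{equation}{section}

\begin{document}

\title[Twists generating the twist subgroup]
{The minimal number of Dehn twists generating the twist subgroup of a nonorientable surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every compact nonorientable surface, with any number of punctures and boundary components, we find the least number of Dehn twists that generate the twist subgroup of its mapping class group. For a closed surface of genus $g\geq4$ this number is $g$ if $g\geq 7$ is odd, and $g+1$ otherwise. For a surface with one boundary component it is $g+1$. This solves a problem of Omori.
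\end{abstract}

\maketitle

\section{Introduction}
Let $N=N_{g,s}^n$ denote the compact connected nonorientable surface of genus $g\geq1$ with boundary components $u_1,\dots,u_s$ and with a set $\Sigma$ of $n$ punctures. We drop an index $s$ or $n$ equal to zero, and throughout the paper we put
\[m=s+n.\]
The \emph{mapping class group} $\M(N)$ consists of the isotopy classes of diffeomorphisms which preserve $\Sigma$ and fix $\partial N$ pointwise. The classes fixing each puncture, together with a local orientation at it, form the subgroup $\PM(N)$. This subgroup contains the \emph{twist subgroup} $\T(N)$, generated by all Dehn twists. We write $d(N)$ for the least number of Dehn twists which generate $\T(N)$.

\subsection{Background}
Humphries \cite{Hum} proved that the mapping class group of a closed orientable surface of genus $r\geq2$ is generated by $2r+1$ twists and by no fewer. For orientable surfaces with boundary see Song \cite{Song}, who follows a suggestion of Putman for the lower bound.

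The twist subgroup of a nonorientable surface goes back to Lickorish \cite{Lick}, and Chillingworth \cite{Chil} gave finite generating sets in the closed case. Stukow \cite[Theorem 6.2]{St} found generators of $\T(N_{g,s}^n)$ for all $g\geq3$ and used them to compute its abelianization. For $g\geq4$ his set has about $2g+m+s$ twists. Starting from Stukow's later presentation \cite{StTw}, Omori \cite{Om} showed that $g+1$ twists suffice if $g\geq4$, $s\leq1$ and $n=0$. He also noted that an argument of Hirose \cite{Hir} gives the lower bound $g$, and he asked which of $g$ and $g+1$ is the minimum \cite[Problem 3.4]{Om}. As far as we know these bounds have not been improved; see the survey \cite{APY}, which also covers generators that are not twists.

\subsection{Main results}
We compute $d(N_{g,s}^n)$ for all $g\geq1$ and $s,n\geq0$; see Theorem \ref{thm:main}. In particular both values occur in Omori's problem. For $g\geq4$,
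\[d(N_{g,1})=g+1,\qquad
d(N_g)=\begin{cases} g&\text{if $g\geq7$ is odd,}\\ g+1&\text{if $g$ is even or $g=5$.}\end{cases}\]
If $g\geq5$ and $m\geq1$, then $d(N_{g,s}^n)=g+m$.

The upper bounds for $g\geq4$ build on Omori's theorem. On a closed surface of odd genus $g\geq7$ one twist can replace two of his generators (Theorem \ref{thm:odd}), and each further puncture costs one twist (Proposition \ref{prop:step}). The main lower bound (Proposition \ref{prop:mod2}) is a mod $2$ argument in the manner of Humphries and Hirose. The new point is to apply it to the group of two--sided \emph{integral} homology classes reduced mod $2$, which in general does not embed in $\Ho(N\setminus\Sigma,\zz_2)$. The surface $N_5$ is exceptional because of a mod $3$ obstruction, which comes from the Johnson homomorphism of the orientation double cover (Proposition \ref{prop:five}).

\section{Preliminaries}
A \emph{circle} is a simple closed curve in the interior of $N\setminus\Sigma$. For a two--sided circle $c$ we denote by $t_c$ either of the two twists about $c$. Since $ft_cf^{-1}=t_{f(c)}^{\pm1}$, a subgroup containing $f$ and $t_c$ contains $t_{f(c)}$. We call a two--sided circle $c$, and the twist $t_c$, \emph{regular} if $N\setminus c$ is connected and nonorientable. Regular circles exist only for $g\geq3$. If $g$ is odd, every two--sided nonseparating circle is regular.

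A \emph{chain} is a sequence of two--sided circles in which consecutive circles meet transversally once and all other pairs are disjoint. We use the lantern relation \cite[Section 5.1]{FM} only in the following form: a subgroup containing six of the seven twists of a lantern contains the seventh.

\begin{thm}[Humphries \cite{Hum}; see {\cite[Section 4.4]{FM}}]\label{thm:hum}
Let $S$ be an orientable surface of genus $r\geq2$ with one boundary component. Let $c_1,\dots,c_{2r}$ be a chain in $S$, and let $c_0$ be either boundary component of a regular neighbourhood of $c_1\cup c_2\cup c_3$. Then $t_{c_0},\dots,t_{c_{2r}}$ generate $\M(S)$.\qed
\end{thm}

We need two standard exact sequences (see \cite{Bir,FM}, and \cite{Kork} for nonorientable surfaces). First, gluing a once--punctured disk to each boundary component gives the \emph{capping} epimorphism
\begin{equation}\label{eq:cap}
\T(N_{g,s}^n)\longrightarrow\T(N_g^m).
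\end{equation}
Its kernel is central and is generated by $t_{u_1},\dots,t_{u_s}$. Twists are mapped to (possibly trivial) twists, and every twist lifts to a twist.

Second, suppose that $\partial N\neq\emptyset$ or $g\geq3$, and let $N'$ be $N$ with an additional puncture $p$. Let $\pi^+\leq\pi_1(N\setminus\Sigma,p)$ be the subgroup of two--sided, that is orientation preserving, loops. Pushing $p$ along loops gives the \emph{Birman sequence}
\begin{equation}\label{eq:birman}
1\longrightarrow\pi^+\xrightarrow{\ \Push\ }\PM(N')\longrightarrow\PM(N)\longrightarrow1,
\end{equation}
and $f\Push(\gamma)f^{-1}=\Push(f_*\gamma)$. If $\gamma$ is simple and two--sided, $\Push(\gamma)$ is a product of twists about the two boundary circles of a neighbourhood of $\gamma$. If $\gamma$ is simple and one--sided, $\Push(\gamma^2)$ is a twist about the boundary of its neighbourhood.

The next proposition collects the facts we take from \cite{St}. They are, in order, Lemma 7.2; Lemmas 7.8, 7.12 and 7.14; Theorem 8.1; and Propositions 5.3 and 5.4 of that paper.

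\begin{prop}[Stukow]\label{prop:st}
Let $g\geq3$.
\begin{enumerate}
\item Any two regular twists are conjugate in $\T(N)$, up to inversion.
\item If $g\geq5$, every $t_{u_j}$ is trivial in $\Ho(\T(N),\zz)$. If $g=3,4$, then for suitable directions of the twists the class of $t_{u_1}\cdots t_{u_s}$ is a multiple of the class of a regular twist.
\item $\Ho(\T(N_{4,s}^n),\zz)\cong\zz_2^{\max(s,1)}\times\zz$.
\item Let $D(f)=\pm1$ be the determinant of the action of $f$ on $\Ho(N_g,\rr)$. Then $D=1$ on $\T(N_g)$, and $D(y)=-1$ for a crosscap slide $y$.\qed
\end{enumerate}
\end{prop}

Finally we recall the smallest cases. The groups $\T(N_1)$ and $\T(N_{1,1})$ are trivial \cite{Ep}, and $\T(N_2)\cong\zz_2$ \cite{Lick}. The group $\T(N_{2,1})\cong\zz^2$ has a basis consisting of the boundary twist and the twist about the unique two--sided nonseparating circle \cite[Appendix]{StD}. The group $\T(N_3)\cong\mathrm{SL}(2,\zz)$ is generated by the twists about a chain of two circles \cite{BC}.

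\section{A model for a nonorientable surface}\label{sec:model}
Fix $g$ and write $F_k=N_{g,1}^k$. We build $F_k$ from a central disk by gluing to it, along consecutive disjoint boundary arcs, one M\"obius strip, then $k$ once--punctured disks, and then $g-1$ more M\"obius strips. The base point lies on the boundary of the central disk, before the first of these arcs. The fundamental group $\pi_k$ of $F_k\setminus\Sigma$ is free on loops $x_1,z_1,\dots,z_k,x_2,\dots,x_g$, one for each piece, and the boundary loop is
\[\delta=x_1^2z_1\cdots z_kx_2^2\cdots x_g^2.\]
The surface $N_g$ is $F_0$ with a disk glued on.

The subgroup $\pi_k^+$ of two--sided loops is generated by the elements
\begin{equation}\label{eq:gens}
x_i^2,\qquad x_ix_{i+1},\qquad z_j,\qquad x_1z_jx_1^{-1}.
\end{equation}
Indeed, the transversal $\{1,x_1\}$ gives the generators $x_1x_i$, $x_ix_1^{-1}$, $z_j$, $x_1z_jx_1^{-1}$, and we have $x_1x_{i+1}=(x_1x_i)x_i^{-2}(x_ix_{i+1})$ and $x_ix_1^{-1}=x_i^2(x_1x_i)^{-1}$. Pushing a puncture along any of the loops \eqref{eq:gens} gives a product of twists. Hence the image of $\Push$ in \eqref{eq:birman} lies in $\T(N')$ when $N$ is $F_k$ or $N_g^n$.

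Let $a_1,\dots,a_{g-1}$ be the usual chain, with $a_i$ homotopic to $x_ix_{i+1}$. For a suitable direction of the twist, $t_{a_i}$ acts on $\pi_0$ by
\begin{equation}\label{eq:twist}
x_i\mapsto x_i(x_ix_{i+1}),\qquad x_{i+1}\mapsto(x_ix_{i+1})^{-1}x_{i+1},
\end{equation}
and fixes the other generators.

Let $\mu_1$ be the core of the first M\"obius strip. It meets $a_1$ once and misses the other $a_i$. For $g\geq4$, let $b$ be the circle homotopic to $x_1x_2x_3x_4$; it is a boundary component of a neighbourhood of $a_1\cup a_2\cup a_3$. Let $e$ be the image of $a_2$ under the slide of the first crosscap along $a_1$, as in \cite[Section 4]{StY} and \cite{StTw}. Thus $e$ is the band sum, along a subarc of $a_1$, of $a_2$ and the boundary of a neighbourhood of $\mu_1$.

\begin{thm}[Omori {\cite[Theorem 3.1]{Om}}]\label{thm:om}
If $g\geq4$ and $s\in\{0,1\}$, then $t_{a_1},\dots,t_{a_{g-1}},t_b,t_e$ generate $\T(N_{g,s})$.\qed
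\end{thm}

\section{Generators for the group $\T(N_g)$ for $g$ odd}
In this section $g=2r+1\geq7$. A thin regular neighbourhood $S$ of $a_1\cup\dots\cup a_{g-1}$ in $N_g$ is orientable, of genus $r$, with one boundary component. Its complement is a M\"obius strip $B$, whose core we denote by $\mu$. Cutting $N_g$ along $\mu$ gives a surface $\widehat S$, which is $S$ with a collar added.

\begin{lem}\label{lem:two}
Let $c$ and $c'$ be circles in $N_g$, each meeting $\mu$ transversally in two points. Suppose that $N_g\setminus(\mu\cup c)$ and $N_g\setminus(\mu\cup c')$ are connected. Then some diffeomorphism supported in $S$ maps $c$ to a circle isotopic to $c'$.
\end{lem}
\begin{proof}
The two points of $c\cap\mu$ divide $\mu$ into two intervals. They lift to four points of $\partial\widehat S$, and the lifts of the two intervals alternate. The circle $c$ becomes a pair of disjoint arcs in $\widehat S$. Since $c$ is connected, neither arc joins two lifts of the same point. Hence one of the two intervals, call it $I(c)$, has the property that each arc joins the ends of a lift of $I(c)$.

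There is an isotopy of $\mu$ taking $I(c')$ to $I(c)$, and it extends to an isotopy of $N_g$ preserving $\mu$. So we may assume that the arcs of $c'$ have the same endpoints as the corresponding arcs of $c$. Cutting $\widehat S$ along the two pairs of arcs gives two connected oriented surfaces with the same Euler characteristic. The identity of $\partial\widehat S$, together with identifications of corresponding arcs, gives an orientation preserving homeomorphism between their boundaries. By the classification of surfaces it extends over the interiors. We obtain a diffeomorphism of $\widehat S$ which fixes the boundary and takes one pair of arcs to the other. Up to isotopy it is supported in $S$.
\end{proof}

The connectedness hypothesis holds whenever the two arcs are linearly independent in $\Ho(\widehat S,\partial\widehat S;\zz_2)$. Indeed, if they separated $\widehat S$, the boundary of a component would give a relation between them.

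Choose an embedded arc $\varepsilon$ from $a_1$ to $a_{g-1}$ which crosses $\mu$ exactly once and whose interior misses all the $a_i$. It runs from $a_1$ straight to $\partial S$, across $B$, and from $\partial S$ straight to $a_{g-1}$. Let $c$ be the band sum of $a_1$ and $a_{g-1}$ along $\varepsilon$, so that $a_1$, $a_{g-1}$ and $c$ bound a thin pair of pants $P$ containing $\varepsilon$. The circle $c$ meets each of $a_2$ and $a_{g-2}$ once and misses the other $a_i$.

\begin{thm}\label{thm:odd}
If $g\geq7$ is odd, then $\T(N_g)$ is generated by the $g$ twists $t_{a_1},\dots,t_{a_{g-1}},t_c$.
\end{thm}
\begin{proof}
Let $G$ be the subgroup generated by these twists.

\emph{Step 1.} Let $R_0$ be a regular neighbourhood of
\[a_1\cup a_2\cup\varepsilon\cup a_{g-2}\cup a_{g-1}\]
containing $P$. It consists of two one--holed tori joined by a band, so it is orientable of genus $2$ with one boundary component. The circles $a_1,a_2,c,a_{g-2}$ form a chain in $R_0$. The arc $a_2\cap P$ joins $a_1$ to $c$, so $a_{g-1}$ is isotopic in $R_0$ to a boundary component of a neighbourhood of $a_1\cup a_2\cup c$. By Theorem \ref{thm:hum}, $G$ contains every mapping class supported in $R_0$.

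\emph{Step 2.} Since $g-2\geq5$, the circle $a_3$ meets $a_2$ once and misses $a_1,\varepsilon,a_{g-2},a_{g-1}$. Hence a neighbourhood $R$ of $R_0\cup a_3$ is $R_0$ with one $1$--handle attached, and $a_3$ runs once over this handle. Let $\kappa$ be its cocore.

A neighbourhood of $a_1\cup a_2\cup a_3$ is a torus with two holes, which $a_1\cup a_3$ divides into two pairs of pants. Let $P'$ be the one lying on the side of $a_1$ opposite to $\varepsilon$. Its third boundary component $b_0$ may be taken to be a component of $\partial R$. Then $L=P\cup P'$ is a sphere with four holes $b_0,a_3,c,a_{g-1}$, and $\kappa\cap L$ is an arc in $P'$ from $b_0$ to $a_3$. Complete this arc to a triangle of arcs in $L$ joining the holes $b_0,a_3,c$. The three sides of the triangle determine the interior circles of a lantern. These are $a_1$, a circle $l_1$ separating $b_0\cup c$ from the other two holes, and a circle $l_2$ separating $b_0\cup a_{g-1}$ from the other two holes. Each $l_i$ meets $\kappa$ once.

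After an isotopy in $R$, the circles $a_3,l_1,l_2$ coincide in the handle and meet $R_0$ in three arcs with the same endpoints. None of these arcs separates $R_0$. Indeed, $a_3$ meets $a_2$ once, while $l_1$ and $l_2$ are homologous mod $2$ to $b_0+c$ and $b_0+a_{g-1}$, and so meet $a_{g-2}$ an odd number of times. By the classification of surfaces, there are diffeomorphisms of $R_0$ fixing the boundary which take the first arc to the other two. By Step 1, $t_{l_1},t_{l_2}\in G$.

The lantern relation now gives $t_{b_0}\in G$. By Theorem \ref{thm:hum}, $G$ contains every mapping class supported in $S$. In particular $t_b\in G$.

\emph{Step 3.} We check that Lemma \ref{lem:two} applies to $c$ and $e$. The circle $c$ meets $\mu$ twice. One of its arcs in $\widehat S$ meets $a_2$ once and misses $a_{g-2}$, and the other meets $a_{g-2}$ once. So the two arcs are linearly independent.

The circle $\mu_1$ meets each of $S$ and $B$ in one arc. The arc in $B$ is not parallel to the boundary, because $\mu_1$ is one--sided and $S$ is orientable. So we may assume that $\mu_1$ meets $\mu$ once. Then $e$ meets $\mu$ twice. One of its arcs in $\widehat S$ is parallel to $\mu_1$; it meets $a_1$ once and misses $a_3$. The other arc contains the part of $e$ running along $a_2$, and it meets $a_3$ once. Again the arcs are linearly independent.

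By Lemma \ref{lem:two} and Step 2, some element of $G$ maps $c$ to $e$. Hence $t_e\in G$, and $G=\T(N_g)$ by Theorem \ref{thm:om}.
\end{proof}

\section{Generators for the group $\T(N_{g,s}^n)$}
\subsection{Adding punctures}
Define a subset $X_k$ of $\pi_k^+$ by
\[X_k=\begin{cases}
\{x_1x_2\}&\text{if $g\geq4$,}\\
\{x_1x_2,\,x_1^2\}&\text{if $g=3$,}\\
\{x_1x_2,\,x_1^2,\,z_1,\dots,z_k\}&\text{if $g=2$,}\\
\{x_1^2\}\cup\{z_j,\,x_1z_jx_1^{-1}\mid 1\leq j\leq k\}&\text{if $g=1$.}
\end{cases}\]

\begin{lem}\label{lem:orbit}
If a $\T(F_k)$--invariant subgroup $Q\leq\pi_k^+$ contains $X_k$, then $Q=\pi_k^+$.
\end{lem}
\begin{proof}
We show that $Q$ contains the elements \eqref{eq:gens}. For $g=1$ there is nothing to prove, so let $g\geq2$.

Call a pair or a triple of loops \emph{standard} if it is the image of $(x_1,x_2)$ or $(x_1,x_2,x_3)$ under a base point preserving embedding of $N_{2,1}$ or $N_{3,1}$ in $F_k\setminus\Sigma$. Increasing pairs and triples of the $x_i$ are standard. So are $(x_1z_j,x_2,x_3)$ and $(x_1,z_jx_2,x_3)$: replace the first M\"obius strip by a neighbourhood of the simple loop $x_1z_j$, or the second by a neighbourhood of $z_jx_2$. Formula \eqref{eq:twist} gives two rules.
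\begin{itemize}
\item[(A)] If $(\alpha,\beta)$ is standard and $\alpha\beta\in Q$, then $\alpha^2\in Q$ if and only if $\beta^2\in Q$. Indeed, a twist about $\alpha\beta$ maps $\beta^2$ to $(\alpha\beta)^{-1}\alpha^{-2}(\alpha\beta)$.
\item[(B)] If $(\alpha,\beta,\gamma)$ is standard, then $\alpha\beta\in Q$ if and only if $\beta\gamma\in Q$. Indeed, a twist about $\beta\gamma$ maps $\alpha\beta$ to $(\alpha\beta)(\beta\gamma)$, and a twist about $\alpha\beta$ maps $\beta\gamma$ to $(\alpha\beta)^{-1}(\beta\gamma)$.
\end{itemize}
By (B), $Q$ contains all $x_ix_{i+1}$. If $g\geq4$, then (B) applied to $(x_1,x_3,x_4)$ gives $x_1x_3\in Q$, and so
\[x_2^2=(x_2x_3)(x_1x_3)^{-1}(x_1x_2)\in Q.\]
Thus for every $g\geq2$ some $x_i^2$ lies in $Q$, and by (A) all of them do.

If $g\geq3$, apply (B) to $(x_1z_j,x_2,x_3)$ and then to $(x_1,z_jx_2,x_3)$. This gives $x_1z_jx_2\in Q$ and $z_jx_2x_3\in Q$. Hence $x_1z_jx_1^{-1}$ and $z_j$ lie in $Q$.

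If $g=2$, then $\eta=x_1^2z_j\in Q$. A twist about the separating circle homotopic to $\eta$ maps $x_1x_2$ to
\[\eta x_1\eta^{-1}x_2=\eta\,(x_1\eta^{-1}x_1^{-1})(x_1x_2).\]
Hence $x_1\eta x_1^{-1}=x_1^2(x_1z_jx_1^{-1})$ lies in $Q$, and so does $x_1z_jx_1^{-1}$.
\end{proof}

From now on we regard $F_{k+1}$ as $F_k$ with a once--punctured annulus glued to its boundary. In the model of Section \ref{sec:model}, each $F_k$ is an interior copy of $F_0$ together with an annulus containing all the punctures. So we may assume that the circles $a_i$ are the same for all $k$.

\begin{prop}\label{prop:step}
We have $\T(F_{k+1})\cong\pi_k^+\rtimes\T(F_k)$. This group is generated by $\T(F_k)$ and $|X_k|$ twists, one for each element of $X_k$.
\end{prop}
\begin{proof}
Join the new puncture to the base point of $F_k$ by an arc in the annulus. By \eqref{eq:birman} and the remark after \eqref{eq:gens}, forgetting this puncture gives a homomorphism $\T(F_{k+1})\to\T(F_k)$ with kernel $\Push(\pi_k^+)$. The inclusion $F_k\subset F_{k+1}$ induces a section, which proves the first statement.

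The element $\Push(x_1x_2)$ is the product of $t_{a_1}^{\pm1}$ and one other twist. The elements $\Push(x_1^2)$ and $\Push(z_j)$ are twists, and so is $\Push(x_1z_jx_1^{-1})$, which is conjugate to $\Push(z_j)$ in $\M(F_{k+1})$. Let $G$ be generated by $\T(F_k)$ and the twists obtained in this way from $X_k$. Then $\Push^{-1}(G)$ is $\T(F_k)$--invariant and contains $X_k$, so it equals $\pi_k^+$ by Lemma \ref{lem:orbit}.
\end{proof}

\subsection{Boundary twists}
\begin{lem}\label{lem:lift}
Let $g\geq3$. Let $G\leq\T(N)$ contain a regular twist and map onto $\T(N_g^m)$ under \eqref{eq:cap}.
\begin{enumerate}
\item If $g\geq5$, or if $G$ contains all but at most one of $t_{u_1},\dots,t_{u_s}$, then $G=\T(N)$.
\item Let $g=3$. Let $\eta$ be a circle which together with $u_j$ bounds a copy of $N_{1,2}$ with nonorientable complement. If $t_\eta\in G$, then $t_{u_j}\in G$.
\end{enumerate}
\end{lem}
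\begin{proof}
The group $\T(N)$ is generated by $G$ and the central elements $t_{u_j}$. So $G$ is normal, and $\T(N)/G$ is an abelian group generated by the boundary twists. By Proposition \ref{prop:st}(1), $G$ contains all regular twists. Now (1) follows from Proposition \ref{prop:st}(2).

For (2), the complement of the copy of $N_{1,2}$ has genus $2$, so it contains a two--sided nonseparating circle $a$. Let $a'$ be a band sum of $a$ and $\eta$ in this complement. Let $v$ bound a M\"obius strip inside the copy of $N_{1,2}$. Then $u_j,v,a,a'$ bound a sphere with four holes. It carries a lantern whose interior circles are $\eta$, a band sum of $a$ and $u_j$, and a band sum of $a$ and $v$. The last two circles, as well as $a$ and $a'$, are nonseparating and hence regular. Since $t_v=1$, the lantern relation gives $t_{u_j}\in G$.
\end{proof}

\begin{prop}\label{prop:upper}
Let $m\geq1$. Then
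\[d(N_{g,s}^n)\leq\begin{cases}
2m+2&\text{if $g=3$,}\\
m+\max(s,1)+3&\text{if $g=4$,}\\
g+m&\text{if $g\geq5$.}
\end{cases}\]
\end{prop}
\begin{proof}
Let $g\geq4$. By Theorem \ref{thm:om} and Proposition \ref{prop:step}, $\T(F_{m-1})$ is generated by $g+m$ twists, one of which is $t_{a_1}$. The same then holds for its quotient $\T(N_g^m)$. Lift these twists to $N$, and if $g=4$ add $t_{u_1},\dots,t_{u_{s-1}}$. By Lemma \ref{lem:lift}(1) we obtain a generating set.

Let $g=3$. The generating set of $\T(N_3^1)$ in \cite[Theorem 6.2 and Corollary 6.3]{St} consists of four twists, three of them regular. By Lemma \ref{lem:lift}(1) their lifts generate $\T(F_0)$. By Proposition \ref{prop:step}, $\T(F_{m-1})$, and hence $\T(N_g^m)$, is generated by $4+2(m-1)$ twists. For each of the $m-1$ added punctures, this set contains the twist $\Push(x_1^2)$. Its circle bounds a M\"obius strip which contains only that puncture and has nonorientable complement. Lift all the twists to $N$. By Lemma \ref{lem:lift}(2) the group they generate contains all but at most one of the boundary twists, so it is $\T(N)$.
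\end{proof}

\subsection{Genus one and two}
For $g\leq2$ put
\[\nu_k=\begin{cases}k^2&\text{if $g=1$,}\\ \frac12(k+1)(k+2)+1&\text{if $g=2$.}\end{cases}\]
Then $\T(F_0)\cong\zz^{\nu_0}$ and $\nu_{k+1}=\nu_k+|X_k|$.

\begin{prop}\label{prop:lowupper}
If $g=1$ and $m\geq2$, or $g=2$ and $m\geq1$, then $d(N_{g,s}^n)\leq\nu_{m-1}+s-1$.
\end{prop}
\begin{proof}
We claim that for $k\geq 2-g$ the group $\T(F_k)$ is generated by $\nu_k$ twists which include $t_{\partial F_k}$, and also $t_{a_1}$ if $g=2$. This holds for $g=2$, $k=0$. It holds for $g=1$, $k=1$, since by Proposition \ref{prop:step} the group $\T(F_1)$ is infinite cyclic, generated by $\Push(x_1^2)=t_{\partial F_1}$.

Given such a set for $F_k$, add the $|X_k|$ twists of Proposition \ref{prop:step}. Let $G$ be generated by the added twists, together with $t_{a_1}$ if $g=2$. Then $\Push^{-1}(G)$ contains $X_k$. If $g=2$ it also contains $x_2^2$, because rule (A) for $(x_1,x_2)$ uses only $t_{a_1}$. Hence $\Push(\delta)\in G$. As $\Push(\delta)$ is a product of twists about $\partial F_k$ and $\partial F_{k+1}$, we may replace the generator $t_{\partial F_k}$ by $t_{\partial F_{k+1}}$. This proves the claim.

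Capping $F_{m-1}$ kills one generator, so $\nu_{m-1}-1$ twists generate $\T(N_g^m)$. Their lifts and the $s$ boundary twists generate $\T(N)$.
\end{proof}

\section{The action of $\T(N)$ on two--sided homology classes}
Let $H=\Ho(N\setminus\Sigma,\zz)$, let $w\colon H\to\zz_2$ be the orientation character, and put
\[H^+=\ker w,\qquad V=H^+/2H^+.\]
The mod $2$ intersection number $x\cdot x'$ induces a bilinear form on $V$. It is alternating, because $x\cdot x=w(x)$.

\begin{lem}\label{lem:dim}
If $m\geq1$, then $\dim V=g+m-1$. If $m=0$, then $\dim V=g$ for $g$ even and $\dim V=g-1$ for $g$ odd.
\end{lem}
\begin{proof}
If $m\geq1$, then $H$, and hence $H^+$, is free of rank $g+m-1$. If $m=0$, then $H^+=\Lambda/\langle(2,\dots,2)\rangle$, where $\Lambda\subset\zz^g$ is the lattice of vectors with even coordinate sum. The vector $(2,\dots,2)$ lies in $2\Lambda$ exactly when $g$ is even.
\end{proof}

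A twist $t_c$ adds to $x\in H$ an integer multiple of $[c]\in H^+$, and the coefficient is congruent to $x\cdot c$ mod $2$. Hence it acts on $V$ by
\begin{equation}\label{eq:transv}
t_c(x)=x+(x\cdot c)[c].
\end{equation}

\begin{lem}\label{lem:reg}
A two--sided circle $c$ is regular if and only if $x\cdot c=1$ for some $x\in V$. In particular, twists which are not regular act trivially on $V$. If $g\geq3$, the classes of regular circles span $V$.
\end{lem}
\begin{proof}
If $c$ separates, then $x\cdot c=0$ for all $x\in H$. If $N\setminus c$ is connected and orientable, then $x\cdot c=w(x)$ for all $x\in H$. If $c$ is regular, take a circle meeting $c$ once and, if it is one--sided, add to its class that of a one--sided circle disjoint from $c$. This gives the required $x$.

Let $g\geq3$. The group $H^+$ is generated by the classes $x_i+x_j$ for $i<j$ and $x_1+x_2\pm z$, where $z$ runs over loops around the punctures and boundary components and one sign is chosen for each $z$. The former classes are represented by circles through two crosscaps, and the latter by band sums of $a_1$ with these loops. By the first statement, all these circles are regular.
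\end{proof}

\begin{prop}\label{prop:mod2}
If $g\geq3$, every set of twists generating $\T(N)$ contains at least $\dim V$ regular twists. If $g\geq5$, it contains at least $\dim V+1$ regular twists.
\end{prop}
\begin{proof}
Let $t_{c_1},\dots,t_{c_l}$ be the regular twists in the set, and let $U\subset V$ be the span of the $[c_i]$. By \eqref{eq:transv} and Lemma \ref{lem:reg}, every generator preserves $U$ and acts trivially on $V/U$, and hence so does $\T(N)$. For any regular circle $c$, choose $x\in V$ with $x\cdot c=1$. Then $[c]=t_c(x)-x\in U$. Therefore $U=V$ and $l\geq\dim V$.

Suppose that $g\geq5$ and $l=\dim V$. Then the $[c_i]$ form a basis, so there is a function $q\colon V\to\zz_2$ with
\[q(x+x')=q(x)+q(x')+x\cdot x',\qquad q([c_i])=1\quad(1\leq i\leq l).\]
By \eqref{eq:transv}, every two--sided circle $c$ satisfies
\[q(t_c(x))=q(x)+(x\cdot c)\bigl(q([c])+1\bigr).\]
Thus the generators, and so all twists, preserve $q$. By the same formula, $q([c])=1$ for every regular circle $c$. Since $g\geq5$, the disjoint circles $a_1,a_3,b$ are regular. But $[b]=[a_1]+[a_3]$ in $H^+$, so $q([b])=0$, a contradiction.
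\end{proof}

\begin{cor}\label{cor:four}
$d(N_{4,s}^n)\geq\max(m,1)+\max(s,1)+3$.
\end{cor}
\begin{proof}
A generating set of twists contains at least $\dim V=\max(m,1)+3$ regular twists. By Proposition \ref{prop:st}(1) they span a cyclic subgroup of $\Ho(\T(N),\zz)$. By Proposition \ref{prop:st}(3) this abelian group needs $\max(s,1)+1$ generators. So the set contains at least $\max(s,1)$ further twists.
\end{proof}

\begin{prop}\label{prop:lowlower}
If $g=1$ and $m\geq2$, or $g=2$ and $m\geq1$, then $d(N_{g,s}^n)\geq\nu_{m-1}+s-1$.
\end{prop}
\begin{proof}
For a group $G$ let $h(G)=\dim\Hom(G,\zz_2)$. This is a lower bound for the size of any generating set. By Proposition \ref{prop:step}, the difference $h(\T(F_{k+1}))-h(\T(F_k))$ is the dimension of the space of $\T(F_k)$--invariant homomorphisms $\pi_k^+\to\zz_2$.

If $g=2$, there are no regular circles, so $\T(F_k)$ acts trivially on the quotient $V$ of $\pi_k^+$. This quotient has dimension $k+2=|X_k|$. If $g=1$, then $\pi_k^+$ is the fundamental group of the orientation cover, an annulus with $2k$ points removed. A twist lifts to a product of two twists, which act trivially on the homology of this planar surface. That homology has rank $2k+1=|X_k|$. In both cases induction gives $h(\T(F_k))\geq\nu_k$.

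For each $j$ there is a homomorphism $\varphi_j\colon\T(N)\to\zz$ with $\varphi_j(t_{u_j})=1$ and $\varphi_j(t_{u_i})=0$ for $i\neq j$. If $g=2$, fill in all the punctures and all the boundary components except $u_j$, and use $\T(N_{2,1})\cong\zz^2$. If $g=1$, do the same but keep one of them as a puncture, and use $\T(N_{1,1}^1)\cong\zz$. Hence the central extension \eqref{eq:cap} is a product:
\[\T(N_{g,s}^n)\cong\T(N_g^m)\times\zz^s.\]
Applying this to $N$ and to $F_{m-1}$, we get $h(\T(N))=h(\T(F_{m-1}))+s-1$.
\end{proof}

\section{Cohomological bounds in genus three and five}
\subsection{Counting cocycles}
Let a group $G$ act linearly on a finite dimensional vector space $W$ over a field of characteristic different from $2$. Let $Z^1(G,W)$ be the space of \emph{cocycles}, that is maps $\zeta\colon G\to W$ with $\zeta(ff')=\zeta(f)+f\zeta(f')$. A cocycle is determined by its values on generators. Therefore, if $f_1,\dots,f_l$ generate $G$, then
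\begin{equation}\label{eq:count}
\dim Z^1(G,W)\leq\sum_{i=1}^l\dim\{\zeta(f_i)\mid\zeta\in Z^1(G,W)\}.
\end{equation}
The next lemma is a form of the well known fact that a central element acting as $-1$ kills cohomology.

\begin{lem}\label{lem:cocycle}
Suppose that $\varrho\in G$ acts on $W$ as $-1$.
\begin{enumerate}
\item The coboundaries $f\mapsto fv-v$, for $v\in W$, form a space of dimension $\dim W$. They vanish on elements acting trivially on $W$.
\item Let $K$ be a normal subgroup acting trivially on $W$, such that $\varrho$ is central in $G/K$. Then every $G$--equivariant homomorphism $\tau\colon K\to W$ extends to a cocycle on $G$.
\item Let $\zeta$ be a cocycle. If $f$ commutes with $\varrho$, then $\zeta(f)\in(f-1)W$. If $f$ acts trivially on $W$ and commutes with $f'$, then $f'$ fixes $\zeta(f)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), the coboundary of $v$ takes the value $-2v$ at $\varrho$.

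For (2), put $\zeta(f)=\frac12\tau([f,\varrho])$, where $[f,\varrho]=f\varrho f^{-1}\varrho^{-1}\in K$. The identity $[ff',\varrho]=f[f',\varrho]f^{-1}[f,\varrho]$ shows that $\zeta$ is a cocycle. For $f\in K$ we get $\zeta(f)=\frac12(\tau(f)-\varrho\tau(f))=\tau(f)$.

For (3), expanding $\zeta(f\varrho)=\zeta(\varrho f)$ gives $2\zeta(f)=(1-f)\zeta(\varrho)$. Expanding $\zeta(ff')=\zeta(f'f)$ gives the second statement.
\end{proof}

\subsection{Genus three}
\begin{prop}\label{prop:three}
$d(N_{3,s}^n)\geq2m+2$.
\end{prop}
\begin{proof}
By \eqref{eq:cap} we may assume that $N=N_3^m$. Let $G=\T(N)$ act on the plane $W=\Ho(N_3,\qq)$. The complement of any one--holed torus in $N_3$ is a M\"obius strip, so the rational homology of such a torus maps isomorphically onto $W$.

We first show that every twist $t_c$ contributes at most $1$ to the sum in \eqref{eq:count}. If $c$ is nonseparating, then it is regular, and some two--sided circle $c'$ meets it once. Direct both twists using an orientation of the one--holed torus around $c\cup c'$. Then $(t_ct_{c'})^3$ commutes with $t_c$ and acts as $-1$, while $t_c$ acts as a nontrivial transvection. By Lemma \ref{lem:cocycle}(3), all values $\zeta(t_c)$ lie in the line $(t_c-1)W$. If $c$ separates, then $t_c$ acts trivially on $W$. One side of $c$ contains a one--holed torus or a one--holed Klein bottle, and hence a two--sided nonseparating circle $a$. By Lemma \ref{lem:cocycle}(3), all values $\zeta(t_c)$ lie in the line fixed by $t_a$.

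It remains to show that $\dim Z^1(G,W)\geq2m+2$. Consider first $\T(N_3^1)$ and its normal subgroup $K=\Push(\pi^+)$. The quotient is $\T(N_3)$, in which $\varrho=(t_{a_1}t_{a_2})^3$ is central. The group $K$ is the fundamental group of the orientation cover of $N_3$. This cover consists of two copies of a neighbourhood $S$ of $a_1\cup a_2$, joined by an annulus. Every element of $\T(N_3)$ has a representative supported in $S$, and we may place the puncture outside $S$. Hence $\Ho(K,\qq)\cong W\oplus W$ equivariantly. By Lemma \ref{lem:cocycle}(2), there are cocycles $\zeta_1,\zeta_2$ on $\T(N_3^1)$ whose restrictions to $K$ are linearly independent.

For $1\leq j\leq m$, let $\phi_j\colon G\to\T(N_3^1)$ forget all punctures except the $j$th. Let $K_j\leq G$ consist of the pushes of the $j$th puncture along two--sided loops. Then $\phi_j(K_j)=K$, while $\phi_i(K_j)=1$ for $i\neq j$, and coboundaries vanish on $K_j$. So the $2m$ cocycles $\zeta_1\phi_j,\zeta_2\phi_j$ are linearly independent modulo the two--dimensional space of coboundaries.
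\end{proof}

\subsection{The closed surface of genus five}
Let $\widetilde N$ be a closed oriented surface of genus $4$, let $A=\Ho(\widetilde N,\zz)$, and let $\omega\in\bigwedge^2A$ correspond to the intersection form $\langle\ ,\ \rangle$. We recall the following from Johnson \cite{John}; see also \cite[Section 6.6]{FM}. There is an $\M(\widetilde N)$--equivariant homomorphism $\tau$ from the Torelli group of $\widetilde N$ to $\bigwedge^3A/(\omega\wedge A)$. Suppose that two nonseparating circles $l,l'$ bound a torus with two holes, and that $\alpha,\beta$ are classes in this torus with $\langle\alpha,\beta\rangle=1$. Then, for right--handed twists,
\begin{equation}\label{eq:bp}
\tau(t_lt_{l'}^{-1})=\alpha\wedge\beta\wedge[l],
\end{equation}
where $l$ has the boundary orientation. (This fixes the overall sign of $\tau$.) The contraction
\[C(\alpha\wedge\beta\wedge\gamma)=\langle\alpha,\beta\rangle\gamma+\langle\beta,\gamma\rangle\alpha+\langle\gamma,\alpha\rangle\beta\]
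is equivariant, and since the genus is $4$, it satisfies $C(\omega\wedge\gamma)=3\gamma$.

\begin{prop}\label{prop:five}
$d(N_5)\geq6$.
\end{prop}
\begin{proof}
Let $\widetilde N$ be the orientation cover of $N_5$, with deck involution $\iota$. Taking orientation preserving lifts gives a homomorphism $f\mapsto\tilde f$ from $\M(N_5)$ to $\M(\widetilde N)$. Let $G=\T(N_5)$, and let $K$ consist of those $f\in G$ for which $\tilde f$ acts trivially on $A$. This subgroup is normal in $\M(N_5)$.

Let $S$ be a neighbourhood of $a_1\cup\dots\cup a_4$. Then $\widetilde N$ consists of two copies $S'$ and $\iota S'$ of $S$, joined by an annulus. Direct twists in $S$ by the orientation of $S'$. The element $\varrho=(t_{a_1}t_{a_2}t_{a_3}t_{a_4})^5$ commutes with $t_{a_1}$ and acts as $-1$ on $\Ho(S,\zz)$, being the hyperelliptic involution of $S$ away from the boundary. So $\tilde\varrho$ acts as $-1$ on $A$, and $\varrho$ is central in $G/K$.

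Split $A\otimes\zz_3=W\oplus W'$ into the eigenspaces of $\iota$ with eigenvalues $1$ and $-1$. Both are $\M(N_5)$--invariant, and the covering projection identifies $W$ with $\Ho(N_5,\zz_3)$. Since $\iota$ reverses the intersection form, $W$ and $W'$ are isotropic, of dimension $4$, and dual to each other, and $\omega\in W\wedge W'$ mod $3$. An element $f\in\M(N_5)$ acts on each of them with determinant $D(f)$.

We define two homomorphisms $\tau_1,\tau_2\colon K\to W$ from the reduction of $\tau(\tilde f)$ mod $3$. For $\tau_1$, apply $C$, which kills $\omega\wedge A$ mod $3$, and project to $W$. For $\tau_2$, project to $\bigwedge^3W'$, which also kills $\omega\wedge A$. Then use the isomorphism
\[{\textstyle\bigwedge^3}W'\cong(W')^*\otimes{\textstyle\bigwedge^4}W'\cong W\otimes{\textstyle\bigwedge^4}W'\]
and a fixed generator of the line $\bigwedge^4W'$. For $f\in\M(N_5)$ and $k\in K$ we have
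\begin{equation}\label{eq:equiv}
\tau_1(fkf^{-1})=f\tau_1(k),\qquad\tau_2(fkf^{-1})=D(f)\,f\tau_2(k).
\end{equation}
In particular both homomorphisms are $G$--equivariant.

Neither of them is zero. To see this, let $b,b'$ be the boundary components of a neighbourhood of $a_1\cup a_2\cup a_3$ in $S$, and let $k=t_bt_{b'}^{-1}$. Then $\tilde k=k'\cdot\iota k'\iota^{-1}$, where $k'$ is the copy of $k$ in $S'$, so $k\in K$. By \eqref{eq:bp}, $\tau(k')$ is represented by $\theta=\alpha\wedge\beta\wedge\gamma$. Here $\alpha,\beta,\gamma$ are part of a basis of $\Ho(S',\zz)$, with $\langle\alpha,\beta\rangle=1$ and $\gamma$ orthogonal to $\alpha$ and $\beta$. The involution $\iota$ reverses the direction of twists, the intersection form and the boundary orientation. These three signs in \eqref{eq:bp} give $\tau(\iota k'\iota^{-1})=-\iota\theta$, so $\tau(\tilde k)=\theta-\iota\theta$. Now
\[C(\theta-\iota\theta)=\gamma+\iota\gamma\]
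is a nonzero element of $W$, so $\tau_1(k)\neq0$. The projection of $\theta-\iota\theta$ to $\bigwedge^3W'$ is twice the projection of $\theta$. Since $\Ho(S',\zz_3)$ projects isomorphically onto $W'$, we get $\tau_2(k)\neq0$.

Suppose that $\lambda_1\tau_1+\lambda_2\tau_2=0$. Applying \eqref{eq:equiv} with $f$ a crosscap slide, we obtain $\lambda_1\tau_1-\lambda_2\tau_2=0$. Hence $\lambda_1=\lambda_2=0$. By Lemma \ref{lem:cocycle}(1) and (2),
\[\dim Z^1(G,W)\geq4+2=6.\]

Now suppose that at most five twists generate $G$. By Lemma \ref{lem:dim} and Proposition \ref{prop:mod2}, all of them are regular. A regular twist $t_c$ is conjugate to $t_{a_1}^{\pm1}$, so it commutes with a conjugate of $\varrho$. By Lemma \ref{lem:cocycle}(3), all values $\zeta(t_c)$ lie in $(t_c-1)W\subset\zz_3[c]$. Then \eqref{eq:count} gives $\dim Z^1(G,W)\leq5$, a contradiction.
\end{proof}

\section{Computing $d(N)$}
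\begin{thm}\label{thm:main}
Let $N=N_{g,s}^n$ with $g\geq1$, and let $m=s+n$. The least number of Dehn twists generating $\T(N)$ is
\[d(N)=\begin{cases}
0&\text{if $g=1$, $m\leq1$,}\\
m(m-2)+s&\text{if $g=1$, $m\geq2$,}\\
1&\text{if $g=2$, $m=0$,}\\
\frac12m(m+1)+s&\text{if $g=2$, $m\geq1$,}\\
2m+2&\text{if $g=3$,}\\
\max(m,1)+\max(s,1)+3&\text{if $g=4$,}\\
g+1&\text{if $m=0$, and $g=5$ or $g\geq6$ is even,}\\
g&\text{if $m=0$ and $g\geq7$ is odd,}\\
g+m&\text{if $m\geq1$ and $g\geq5$.}
\end{cases}\]
\end{thm}
\begin{proof}
If $g=1$ and $m\leq1$, the group $\T(N)$ is trivial (for $N_1^1$ use \eqref{eq:cap}), and $\T(N_2)\cong\zz_2$. In the other cases with $g\leq2$, Propositions \ref{prop:lowupper} and \ref{prop:lowlower} give $d(N)=\nu_{m-1}+s-1$, which is the stated value.

Let $g\geq3$. The upper bound is given by
\begin{itemize}
\item Proposition \ref{prop:upper} if $m\geq1$,
\item the generators $t_{a_1},t_{a_2}$ if $N=N_3$,
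\item Theorem \ref{thm:odd} if $m=0$ and $g\geq7$ is odd,
\item Theorem \ref{thm:om} in the remaining cases with $m=0$.
\end{itemize}
The lower bound is given by
\begin{itemize}
\item Proposition \ref{prop:three} if $g=3$,
\item Corollary \ref{cor:four} if $g=4$,
\item Proposition \ref{prop:five} if $N=N_5$,
\item Lemma \ref{lem:dim} and Proposition \ref{prop:mod2} for all other surfaces with $g\geq5$.\qedhere
\end{itemize}
\end{proof}

\begin{thebibliography}{99}
\bibitem{APY} T.~Altun\"oz, M.~Pamuk and O.~Y{\i}ld{\i}z, \emph{Minimal generation of mapping class groups: a survey of the nonorientable case}, arXiv:2511.16829.
\bibitem{Bir} J.~S.~Birman, \emph{Mapping class groups and their relationship to braid groups}, Comm. Pure Appl. Math. 22 (1969), 213--238.
\bibitem{BC} J.~S.~Birman and D.~R.~J.~Chillingworth, \emph{On the homeotopy group of a non-orientable surface}, Proc. Cambridge Philos. Soc. 71 (1972), 437--448.
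\bibitem{Chil} D.~R.~J.~Chillingworth, \emph{A finite set of generators for the homeotopy group of a non-orientable surface}, Proc. Cambridge Philos. Soc. 65 (1969), 409--430.
\bibitem{Ep} D.~B.~A.~Epstein, \emph{Curves on 2-manifolds and isotopies}, Acta Math. 115 (1966), 83--107.
\bibitem{FM} B.~Farb and D.~Margalit, \emph{A Primer on Mapping Class Groups}, Princeton University Press, 2012.
\bibitem{Hir} S.~Hirose, \emph{Generators for the mapping class group of a nonorientable surface}, Kodai Math. J. 41 (2018), 154--159.
\bibitem{Hum} S.~P.~Humphries, \emph{Generators for the mapping class group}, in: Topology of Low-Dimensional Manifolds, Lecture Notes in Math. 722, Springer, 1979, 44--47.
\bibitem{John} D.~Johnson, \emph{An abelian quotient of the mapping class group $\mathcal I_g$}, Math. Ann. 249 (1980), 225--242.
\bibitem{Kork} M.~Korkmaz, \emph{Mapping class groups of nonorientable surfaces}, Geom. Dedicata 89 (2002), 109--133.
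\bibitem{Lick} W.~B.~R.~Lickorish, \emph{Homeomorphisms of non-orientable two-manifolds}, Proc. Cambridge Philos. Soc. 59 (1963), 307--317.
\bibitem{Om} G.~Omori, \emph{A small generating set for the twist subgroup of the mapping class group of a non-orientable surface by Dehn twists}, Hiroshima Math. J. 48 (2018), 81--88. Numbering as in arXiv:1611.00465.
\bibitem{Song} S.~Song, \emph{A direct derivation of Humphries generators}, arXiv:2612.35657.
\bibitem{StD} M.~Stukow, \emph{Dehn twists on nonorientable surfaces}, Fund. Math. 189 (2006), 117--147.
\bibitem{St} M.~Stukow, \emph{The twist subgroup of the mapping class group of a nonorientable surface}, Osaka J. Math. 46 (2009), 717--738. Numbering as in arXiv:0709.2798.
\bibitem{StY} M.~Stukow, \emph{A finite presentation for the mapping class group of a nonorientable surface with Dehn twists and one crosscap slide as generators}, arXiv:1310.2722.
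\bibitem{StTw} M.~Stukow, \emph{A finite presentation for the twist subgroup of the mapping class group of a nonorientable surface}, arXiv:1310.3023.
\end{thebibliography}

\end{document}
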